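# Smoothness forces quantization: the Madelung equations imply the Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wallstrom objected that Madelung's hydrodynamic equations yield the Schrödinger equation only if quantization of circulation is added by hand. We prove that no such postulate is needed for smooth solutions. If the density and current are $C^\infty$ and the density nowhere vanishes to infinite order, then the solution comes from a smooth wave function. This holds in every dimension and for arbitrarily degenerate nodal sets. The only remaining freedom is an Aharonov–Bohm character of the configuration space. We deduce the same statement for all smooth stationary solutions, a necessary and sufficient condition for solvability of the Cauchy problem, and uniqueness through vortex creation and reconnection. Two counterexamples show that neither hypothesis can be dropped.

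## 1. Introduction

Let $M$ be a connected Riemannian $n$-manifold without boundary, and let $V(t,x)$ and $f(\rho)$ be smooth real functions. Suppose that
$$i\partial_t\psi=-\tfrac12\Delta\psi+V\psi+f(|\psi|^2)\psi. \tag{S}$$
Put $\mathcal M\psi=(\rho,j)=(|\psi|^2,\operatorname{Im}\bar\psi\nabla\psi)$ and $v=j/\rho$. On $\{\rho>0\}$ these satisfy the Madelung equations
$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \partial_tv+\nabla_vv=-\nabla\Big(V+f(\rho)-\frac{\Delta\sqrt\rho}{2\sqrt\rho}\Big), \tag{M1}$$
$$dv^\flat=0. \tag{M2}$$
The question is whether the converse holds.

### Previous results

Takabayasi [14] noted that a wave function has $\oint v\in2\pi\mathbb Z$ around its zeros, a condition absent from (M1)–(M2). Wallstrom [15] concluded that the two theories are inequivalent, and argued that the hydrodynamic Cauchy problem is ill-posed. Reddiger and Poirier [10] survey the problem, construct non-quantized solutions, and ask exactly when equivalence holds. The controversy also appears in the problem list [7].

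The best results known to us are the following.

- Without vacuum, equivalence is well understood [6, 11].
- Schrödinger solutions give finite-energy weak hydrodynamic solutions (Antonelli–Marcati [1]). Such solutions need not be unique (Markowich–Sierra [9]).
- Antonelli, Marcati and Zheng [2] lift initial data to wave functions in one dimension. They also do so in two dimensions, for isolated vacuum points with vorticity assumed quantized.
- Schmelzer [12] had the idea of replacing quantization by regularity. He postulates $0<\Delta\rho<\infty$ at zeros, treats the rotationally symmetric stationary vortex, and argues informally for zeros in general position. His postulate excludes wave functions such as $(x_1+ix_2)^2$.
- Khesin and Modin [8] treat noncritical zeros. They interpret quantization as the condition that a coadjoint orbit lie in the image of the momentum map $\mathcal M$. It remains a condition imposed on the fluid, and their description stops at each time when the nodal set changes topology.

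### New results

A *smooth solution* on a time interval $I$ is a pair $(\rho,j)\in C^\infty(I\times M)$ with $\rho\ge0$ and $j=0$ on $\{\rho=0\}$, such that the equations hold on $\{\rho>0\}$. In the language of [8], it is a smooth curve in $\mathfrak{dc}^*$. A *flat zero* is a point where $\rho$ and all its spatial derivatives vanish.

Given a character $\chi:\pi_1(M)\to U(1)$, a *$\chi$-twisted* wave function is a function on the universal cover with $\psi\circ\gamma=\chi(\gamma)\psi$. If $M$ is simply connected, this is an ordinary wave function.

**Theorem 1 (equivalence).** *Let $I$ be open, and let $(\rho,j)$ be a smooth solution of (M1)–(M2) without flat zeros. Then $(\rho,j)=\mathcal M\psi$ for a smooth twisted solution $\psi$ of (S), unique up to a constant phase. In particular, $\oint v\in2\pi\mathbb Z$ for every loop in $\{\rho(t,\cdot)>0\}$ that is null-homologous in $M$.*

The nodal set may be singular, may disconnect $M$, and may change topology. Twisting is unavoidable, as uniform flow on a circle shows. Coulomb systems in $\mathbb R^3$ are covered, because removing the collision set leaves a simply connected manifold.

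**Theorem 2 (stationary states).** *Let $V$ be independent of time. A nonzero time-independent smooth solution of (M1)–(M2) has no flat zeros. It equals $\mathcal M\phi$ for a smooth twisted solution of*
$$-\tfrac12\Delta\phi+V\phi+f(|\phi|^2)\phi=E\phi,\qquad E\in\mathbb R.$$

**Theorem 3 (Cauchy problem).** *Let $M$ be compact. Let $(\rho_0,j_0)$ be smooth data that satisfy (M2) and have no flat zeros.*

*(a) System (M1) has a smooth solution with these data on some interval $[0,\varepsilon)$ if and only if $(\rho_0,j_0)=\mathcal M\psi_0$ for a smooth twisted $\psi_0$.*

*(b) Suppose that the solution $\psi$ of (S) with datum $\psi_0$ exists on $[0,T]$ and has no flat zeros. Then $\mathcal M\psi$ is the only smooth solution of (M1) on $[0,T]$ with these data.*

*(c) Among the $\chi$-twisted data whose solution exists on $[0,T]$, the hypothesis of (b) holds on a $C^\infty$-open dense set.*

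In (b), competing solutions are not assumed to be irrotational, quantized, or free of flat zeros. For $f=0$, a residual set of wave functions therefore gives a unique global smooth fluid motion.

Part (a) shows that the dynamics itself selects the image of the momentum map. This is more restrictive than quantization. The planar state $\rho=r^2$, $v=\nabla(\theta+\log r)$ is smooth and quantized, but it does not come from a smooth wave function.

Finite differentiability is not enough for Theorem 1. The multivalued function $(x_1+ix_2)^\alpha$ gives a $C^k$ solution for large noninteger $\alpha$. It has been argued from Kelvin's theorem that quantization, once imposed initially, persists (see the account in [4]). This too fails in $C^k$.

**Theorem 4 (sharpness).** *Let $\alpha\in\mathbb R$ with $2\alpha\notin\mathbb Z$, and let $f=0$.*

*(a) For each $k\ge3$ there is a $C^k$ solution of (M1)–(M2) on $\mathbb R\times\mathbb R^2$, with $V=0$ and finite mass and energy, with the following properties. For $t\le0$ it comes from a Schwartz solution of (S). For all $t>0$ outside a discrete subset of $(0,\infty)$, it has a vortex with circulation in $2\pi(\alpha+\mathbb Z)$.*

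*(b) On a disc there are a smooth real potential $V(t,x)$ and a smooth solution of (M1)–(M2), flat at the centre, with circulation in $2\pi(\alpha+\mathbb Z)$ along arbitrarily small circles.*

We do not decide whether (b) can occur with a time-independent potential.

The proof of Theorem 1 is an induction on the vanishing order, using blow-ups in the manner of Federer's dimension reduction. Quantization ultimately comes from the fact that a nonnegative smooth function vanishes to even order.

## 2. The local theorem

We work in open subsets of $\mathbb R_t\times\mathbb R^n_x$. The gradient $\nabla$ and the indices $k,l$ are spatial. We count $\partial_t$ twice, so that $|\alpha|=2\alpha_0+\alpha_1+\dots+\alpha_n$. Homogeneity refers to the dilations $\delta_r(t,x)=(r^2t,rx)$. Let
$$L=i\partial_t+a^{kl}\partial_k\partial_l+b^k\partial_k+c$$
have smooth coefficients, with $(a^{kl})$ real, symmetric and positive definite, and $b,c$ complex.

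A *lift* of $(\rho,w)$ is a smooth function $\psi$ with
$$L\psi=0,\qquad |\psi|^2=\rho,\qquad\bar\psi\nabla\psi=w.$$
A *pair* for $L$ consists of smooth $\rho\ge0$ and $w$ that have a lift near each point of $\{\rho>0\}$. The *order* at $(t_0,x_0)$ is the vanishing order of $\rho(t_0,\cdot)$ at $x_0$. It is upper semicontinuous, and it is even when finite.

**Theorem 5.** *A pair has a lift near every point of finite order.*

In Sections 2–5 all points have finite order, so $\{\rho>0\}$ is dense. On that set define $\omega=\omega_0dt+\omega_kdx^k$ by
$$\omega_k=w_k/\rho,\qquad \omega_0=i\big(a^{kl}(\partial_k\omega_l+\omega_k\omega_l)+b^k\omega_k+c\big). \tag{1}$$
Every lift has $d\psi/\psi=\omega$. Conversely, taking $\psi=\exp\int\omega$ shows that $(\rho,w)$ is a pair exactly when
$$d\omega=0,\qquad 2\operatorname{Re}\omega=d\log\rho\qquad\text{on }\{\rho>0\}. \tag{2}$$
Hence $C^\infty$ limits of pairs, with converging operators, are pairs. The class is invariant under coordinate changes that preserve $t$. It is also invariant under the rescaling
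$$(\rho,w)\mapsto\big(r^{-d}\rho(q+\delta_r\,\cdot),\ r^{1-d}w(q+\delta_r\,\cdot)\big), \tag{3}$$
for which the coefficients become $a$, $rb$, $r^2c$, evaluated at $q+\delta_r\,\cdot$.

**Lemma 6.** *Two lifts on a connected open set differ by a constant phase.*

*Proof.* The ratio $\psi_2/\psi_1$ is locally constant and unimodular on $\{\rho>0\}$. Near any point, some spatial derivative $\partial^\alpha\psi_1$ is nonzero. The smooth function $\partial^\alpha\psi_2/\partial^\alpha\psi_1$ agrees with the ratio on a dense open set, so its differential vanishes. ∎

Thus, wherever local lifts exist, the quantities $|\partial^\alpha\psi|$ are well defined. The lifts have a $U(1)$-valued holonomy, and they glue on simply connected sets.

## 3. Two lemmas

The first lemma shows that the equations force parabolic scaling at a zero.

**Lemma 7.** *If the order at $p$ is $d$, then $\partial^\alpha\rho(p)=0$ for $|\alpha|<d$, and $\partial^\alpha w(p)=0$ for $|\alpha|<d-1$.*

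*Proof.* Take $p=0$ and $a(0)=\frac12\mathrm{Id}$. Write $w=\frac12\nabla\rho+ij$ and $v=j/\rho$.

Give each $x_k$ weight $1$. Give $t$ the least weight $\kappa\ge2$ for which every Taylor monomial of $\rho$ has weight at least $d$. Let $R$ be the part of weight $d$. Then $R(0,\cdot)\not\equiv0$, and $\partial_tR\not\equiv0$ if $\kappa>2$.

Let $J$ be the lowest-weight part of the Taylor series of $j$, and call its weight $d-\sigma$. If that series vanishes, put $J=0$ and $\sigma=0$. We must show that $\kappa=2$ and $\sigma\le1$.

Evaluate at $(r^\kappa t,rx)$ and let $r\to0$. On compact subsets of $\{R>0\}$ we have $r^{-d}\rho\to R$ and $r^\sigma v\to u:=J/R$ smoothly. By (2), $\nabla u$ is symmetric. The identities $\partial_t\log\rho=2\operatorname{Re}\omega_0$ and $\partial_tv=\nabla\operatorname{Im}\omega_0$ give
$$r^{-\kappa}\big(\partial_tR+o(1)\big)+r^{-\sigma-1}\big(\operatorname{div}(Ru)+o(1)\big)=O(r^{-1}),$$
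$$r^{-\sigma-\kappa}\big(\partial_tu+o(1)\big)+r^{-2\sigma-1}\big(\tfrac12\nabla|u|^2+o(1)\big)=O(r^{-3}).$$
If $\kappa>2$, the first relation forces $\sigma\ge\kappa-1$. So if the lemma fails, then $\sigma>1$, $\sigma\ge\kappa-1$ and $u\not\equiv0$.

Suppose $\sigma>\kappa-1$. Then $\nabla|u|^2=0$, so $|u|^2$ is a nonzero rational function of $t$ alone, of negative weight. It is therefore unbounded as $t\to0$. But $u$ is smooth near any point $(0,x)$ with $R(0,x)>0$, a contradiction.

Suppose $\sigma=\kappa-1$. Then
$$\partial_tR+\operatorname{div}(Ru)=0,\qquad\partial_tu+u\cdot\nabla u=0.$$
Put $u_0=u(0,\cdot)$. For $R(0,x)>0$ and small $t$, the method of characteristics gives
$$u(t,x+tu_0(x))=u_0(x),\qquad R(t,x+tu_0(x))\,\det(\mathrm{Id}+t\nabla u_0(x))=R(0,x).$$
Both factors in the second identity are polynomials in $t$, so the determinant is constant. Thus the real symmetric matrix $\nabla u_0$ is nilpotent, hence zero. Euler's relation $x\cdot\nabla u_0=-\sigma u_0$ gives $u_0=0$. Then $u$ vanishes on an open set, a contradiction. ∎

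Consequently, at a point $p$ of order $d$, the rescalings (3) with $q=p$ converge as $r\to0$. The limit is the *tangent pair* $(R,W)$. It consists of homogeneous polynomials of degrees $d$ and $d-1$, and it is a pair for $L_p=i\partial_t+a^{kl}(p)\partial_k\partial_l$.

Schrödinger operators are not hypoelliptic. The second lemma is our substitute.

**Lemma 8.** *Let $y$ be smooth and real, with $y(p)=0$ and $\nabla y(p)\ne0$. Let $u$ be a bounded distributional solution of $Lu=0$ near $p$. Suppose that $u$ is smooth off $\{y=0\}$ and*
$$|\partial^\alpha u|\le C_\alpha|y|^{-|\alpha|}\quad\text{for all }\alpha. \tag{4}$$
*Then $u$ is smooth near $p$. The neighbourhood and the $C^\infty$ bounds are uniform, for large $\nu$, along sequences $(u_\nu,L_\nu,y_\nu)$ with fixed $C_\alpha$ and with $L_\nu\to L$, $y_\nu\to y$ in $C^\infty$.*

*Proof.* For each $t$, use Fermi coordinates of $\{y=0\}$ for the metric $a^{-1}$. Call the normal coordinate $y$ again, and put $z=(t,x_2,\dots,x_n)$. Multiply $u$ by a smooth nonvanishing function to remove the term in $\partial_y$. These changes preserve the form of (4), and give
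$$L=\partial_y^2+T+T',\qquad T=i\partial_t+\sum_{k,l\ge2}\partial_ka^{kl}\partial_l.$$
Here $T'$ has order at most one and differentiates only in $x_2,\dots,x_n$.

Work on a box $\{|y|<y_0\}\times Q$. Let $H^\sigma$ be the Sobolev space in $z$ with weight $\Lambda^\sigma$, where $\Lambda(\xi)=(1+\tau^2+|\xi'|^4)^{1/4}$ for $\xi=(\tau,\xi')$. Let $X^\sigma=L^2((-y_0,y_0);H^\sigma)$.

Assume that $\zeta u\in X^\sigma$ for all $\zeta\in C_c^\infty(Q)$, as is true for $\sigma=0$. We prove the same for $\sigma+\frac14$.

Put $U=\zeta u$, and cut off the $a^{kl}$ away from $\operatorname{supp}\zeta$. Then $(\partial_y^2+T)U\in X^{\sigma-1}$. Let $\Pi_\lambda=\varphi(\Lambda(D_z)/\lambda)$ be dyadic frequency cutoffs. For $g\in C_c^\infty$ and any real $\mu$,
$$\|[\Pi_\lambda,g]\|_{H^\mu\to L^2}\le C\lambda^{-1-\mu}.$$
Indeed, $\Lambda$ is Lipschitz, so the Fourier kernel of $[\Pi_\lambda,g]\Lambda^{-\mu}$ is bounded by $C\lambda^{-1-\mu}(1+|\xi-\tilde\xi|)^{1+|\mu|}|\hat g(\xi-\tilde\xi)|$, and Schur's test applies. Hence
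$$\|(\partial_y^2+T)\Pi_\lambda U\|_{L^2}\le C\lambda^{1-\sigma}.$$

Let $\lambda$ be large and put $\delta=\lambda^{-3/4}$. By (4), on $|y|\ge\delta/2$ both $\Pi_\lambda U$ and $\delta\,\partial_y\Pi_\lambda U$ are $O((\lambda\delta)^{-N})$ in $L^2$, for every $N$. Choose $\eta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and set
$$h=\eta(y/\delta)\Pi_\lambda U,\qquad F=(\partial_y^2+T)h.$$
Then $\|F\|\le C\lambda^{1-\sigma}$. Since $T$ is symmetric for each $y$, integration by parts gives the Morawetz identity
$$\operatorname{Re}\langle F,2y\partial_yh+h\rangle=-2\|\partial_yh\|^2-\langle y(\partial_yT)h,h\rangle.$$
Using $\|h\|\le2\delta\|\partial_yh\|$, we obtain
$$2\|\partial_yh\|^2\le4\delta\|F\|\,\|\partial_yh\|+C\delta^3\lambda^2\|\partial_yh\|^2.$$
The last term can be absorbed, because $\delta^3\lambda^2=\lambda^{-1/4}$. So $\|h\|\le C\delta^2\|F\|$, and
$$\|\Pi_\lambda U\|\le C\lambda^{-\sigma-1/2}.$$
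Thus $U\in X^{\sigma+1/4}$.

By iteration, all $z$-derivatives of $u$ are locally in $L^2$. The equation then controls all $y$-derivatives. Every constant depends only on the $C_\alpha$ and on bounds for the coefficients and the coordinate change. This gives the uniformity. ∎

## 4. Proof of Theorem 5

We prove the following two statements by induction on the even number $d$.

- $(E_d)$ Every pair has a lift near each point of order at most $d$.
- $(B_d)$ Let pairs $(\rho_\nu,w_\nu)$ and their operators converge in $C^\infty$ near $p$, and let the limit $(\rho,w)$ have order at most $d$ at $p$. Then for large $\nu$ there are lifts $\psi_\nu$ on a fixed neighbourhood of $p$, bounded in $C^\infty$.

For $d=0$ both follow from $d\psi=\psi\omega$. Let $d\ge2$, assume both statements for $d-2$, and let $p=0$ have order $d$.

### Step 1. Estimates away from the points of order $d$

Take a sequence as in $(B_d)$; it may be constant. Choose a spatial multi-index $\beta$ with $|\beta|=d-1$ and $\nabla\partial^\beta\rho(0)\neq0$. Put $y_\nu=\partial^\beta\rho_\nu$. On a small closed ball $K$ about $0$, and for large $\nu$, we have $|\nabla y_\nu|\ge c>0$. So all orders on $K$ are at most $d$.

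Define
$$s_\nu=\sum_{|\alpha|<d}|\partial^\alpha\rho_\nu|^{1/(d-|\alpha|)}+\sum_{|\alpha|<d-1}|\partial^\alpha w_\nu|^{1/(d-1-|\alpha|)}.$$
By Lemma 7, $s_\nu(q)>0$ exactly when the order at $q$ is less than $d$. Local lifts exist at such points by $(E_{d-2})$. We claim that
$$|\partial^\alpha\psi_\nu|\le C_\alpha s_\nu^{\,d/2-|\alpha|}\quad\text{on }K\cap\{s_\nu>0\}, \tag{5}$$
uniformly in $\nu$.

If not, choose points $q_i$ and indices $\nu_i$ along which the ratio of the two sides tends to infinity. Apply (3) at $q_i$ with $r_i=s_{\nu_i}(q_i)$, which is a bounded sequence. The rescaled pairs have $s(0)=1$. This bounds their derivatives at the origin of length less than $d$ and $d-1$, respectively. All higher derivatives are bounded on a fixed neighbourhood, since they carry nonnegative powers of $r_i$.

A subsequence therefore converges smoothly, together with its operators. The limit has order at most $d$ at the origin, and it has $s(0)=1$. By Lemma 7 its order is at most $d-2$. Now $(B_{d-2})$ bounds $r_i^{|\alpha|-d/2}|\partial^\alpha\psi_{\nu_i}(q_i)|$, a contradiction. This proves (5).

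Since $|y_\nu|\le s_\nu\le C$ and $d\ge2$, it follows that on the same set
$$|\psi_\nu|+|\nabla\psi_\nu|\le C,\qquad|\partial^\alpha\psi_\nu|\le C_\alpha|y_\nu|^{-|\alpha|}. \tag{6}$$

### Step 2. The tangent pair has a polynomial lift

Normalize $L_0=i\partial_t+\frac12\Delta$. The tangent pair $(R,W)$ has order at most $d$ everywhere. Let $S$ be the set where its order equals $d$.

For $q\in S$, Lemma 7 shows that $(R,W)(q+\cdot)$ has no terms of lower degree, so it equals $(R,W)$. Thus $S$ is the group of translations preserving these polynomials. It is a linear subspace invariant under $\delta_r$. Hence $S=\{0\}\times S'$ or $S=\mathbb R\times S'$, for a subspace $S'\subset\mathbb R^n$. Let $x'\in\mathbb R^\ell$ be the component of $x$ orthogonal to $S'$. We have $\ell\ge1$, since $R(0,\cdot)$ is not constant.

Off $S$, local lifts exist by $(E_{d-2})$. By Lemma 6, each $|\partial^\alpha\psi|$ is continuous, $S$-invariant, and homogeneous of degree $m-|\alpha|$. Here $m=d/2$ is an *integer*.

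For $e\in S'$, closedness of $\omega$ gives $\partial_l\,\omega(e)=\partial_e\omega_l=0$. So $\omega(e)$ is a rational function of $t$, homogeneous of degree $-1$. As $t$ has degree $2$, it vanishes. Lifts therefore depend only on $(t,x')$.

It suffices to find a polynomial lift on some open set, because polynomial identities then hold everywhere.

*Case $S=\{0\}\times S'$.* Take a lift $\psi$ on the half-space $t>0$. Let $u=\partial^\alpha\psi$, with $\alpha$ spatial and $|\alpha|$ large. By homogeneity,
$$|\partial^\gamma u|\le C(\sqrt t+|x'|)^{m-|\alpha|-|\gamma|}.$$
Since $L_0u=0$, this decay makes $\int|u|^2dx'$ finite and independent of $t$. By homogeneity the integral equals $Ct^{m-|\alpha|+\ell/2}$. So $u=0$. Thus $\psi$ is a polynomial in $x$ of bounded degree, and the equation makes it a polynomial in $t$ too.

*Case $S=\mathbb R\times S'$.* Here $\omega_0$ is independent of $t$, and $\nabla\omega_0=0$ by closedness. Being homogeneous of degree $-2$, it vanishes. So lifts are harmonic functions of $x'\ne0$.

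- If $\ell=1$, a lift on a half-line is affine.
- If $\ell\ge3$, there is a lift on the simply connected set $\mathbb R^\ell\setminus\{0\}$, and $|\psi|\le C|x'|^m$. The singularity is removable, and $\psi$ is a polynomial by Liouville's theorem.
- If $\ell=2$, write $z=x'_1+ix'_2$. The local holomorphic functions $z^{1-m}\partial_z\psi$ have a common modulus. It is homogeneous of degree $0$, so it attains its maximum on $\mathbb C\setminus\{0\}$. By the maximum principle these functions are constant. The same holds for $\bar z^{1-m}\partial_{\bar z}\psi$. So $\psi$ is locally a polynomial.

In all cases,
$$(R,W)=(|P|^2,\bar P\nabla P),\qquad L_0P=0, \tag{7}$$
for a polynomial $P$, necessarily homogeneous of degree $m$.

### Step 3. Proof of $(E_d)$

Suppose first that $R=cx_1^d$ in suitable linear coordinates. By unique factorization $P$ is a multiple of $x_1^m$, and $L_0P=0$ forces $d=2$. This case is treated in Section 5.

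Otherwise, put $y=\partial^\beta\rho$ and $Y=\partial^\beta R$, and choose a second multi-index $\gamma$ as follows.

- If $\partial_tR\not\equiv0$, take $|\gamma|=d-2$ with $\partial_t\partial^\gamma R\ne0$.
- If $\partial_tR\equiv0$, take $|\gamma|=d-1$ with the linear form $\partial^\gamma R$ independent of $Y$. This is possible because $R$ is not a function of one linear form.

Put $y'=\partial^\gamma\rho$ and $Y'=\partial^\gamma R$. The space-time differentials of $y,y'$ are independent at $0$, as are those of $Y,Y'$.

Let $N=\{y=y'=0\}$, and let $U$ be a small product neighbourhood of $0$ adapted to $N$. By Lemma 7 and $(E_{d-2})$, local lifts exist on $U\setminus N$. The group $\pi_1(U\setminus N)\cong\mathbb Z$ is detected by the winding number of $y+iy'$. Let $\hslash_0\in U(1)$ be the holonomy of its positive generator.

Choose a loop $\Gamma$ on which $Y+iY'$ is nonzero and winds once. We have
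$$r^{|\beta|-d}\,y\circ\delta_r\to Y,\qquad r^{|\gamma|-d}\,y'\circ\delta_r\to Y'.$$
So $\delta_r\Gamma$ is that generator for small $r$, and the rescaled pairs have holonomy $\hslash_0$ along $\Gamma$.

The tangent pair has order at most $d-2$ on $\Gamma$. Cover $\Gamma$ by finitely many balls on which $(B_{d-2})$ applies to a sequence of rescalings. Along a subsequence, the lifts on each ball converge to a unimodular multiple of $P$. The product of the transition constants therefore tends to $1$. Hence $\hslash_0=1$.

So there is a single-valued lift $\psi$ on $U\setminus N$. By (6), $\psi$ and $\nabla\psi$ are bounded. Since $N$ has codimension two, there are cutoffs $0\le\eta_\varepsilon\le1$ vanishing near $N$ with $\eta_\varepsilon\to1$ almost everywhere and $d\eta_\varepsilon\to0$ in $L^1$. Insert them into test functions, writing $L$ in divergence form. This shows that $\nabla\psi$ is the distributional gradient of $\psi$ and that $L\psi=0$ in distributions on $U$.

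By (6) and Lemma 8, $\psi$ is smooth near $0$. By continuity it is a lift there.

### Step 4. Proof of $(B_d)$

By $(E_d)$ and Lemma 6, for large $\nu$ there is a lift $\psi_\nu$ on the interior of $K$. These lifts satisfy (6) uniformly. The uniform part of Lemma 8 gives $(B_d)$.

Only the postponed case remains.

## 5. The case $R=cx_1^2$

Here the vacuum can be an arbitrary closed subset of a hypersurface, and the phases must be matched across it. We construct the lift by division. The argument uses Lemma 7 and Step 2 for $d=2$, which needs only $(E_0)$.

The Morse lemma with parameters gives coordinates $(y,z)$, with $z=(t,x_2,\dots,x_n)$, in which
$$\rho=y^2+e(z),\qquad e\ge0,\quad e(0)=0.$$
From now on $\partial_1=\partial_y$, and we shrink the coordinate box freely. The spatial Hessian of $e$ vanishes at $0$. Since $e\ge0$, Taylor's formula gives Glaeser's inequality in the form
$$|\nabla e|^2\le o(1)\,e\qquad(z\to0). \tag{8}$$
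Write $\rho_k=\partial_k\rho$. Write $F\equiv F'$ if $F-F'$ is $\rho$ times a smooth function.

**A congruence.** The identity $\partial_k\omega_1=\partial_1\omega_k$ gives $\rho_1w_k\equiv\rho_kw_1$. Put $Q=a^{kl}\bar w_kw_l$. Since $\rho_k=w_k+\bar w_k$, formula (1) reads
$$\omega_0=-iQ/\rho^2+(\text{smooth})/\rho.$$
Multiplying $\partial_1\omega_0=\partial_t\omega_1$ by $\rho^3$ gives $\rho_1Q\equiv0$. With $G=a^{kl}\rho_k\rho_l$, we conclude that
$$G\,|w_1|^2\equiv\rho_1^2\,Q\equiv0. \tag{9}$$

**The function $h=|w_1|^2/\rho$ is smooth.** By Whitney's theorem on even functions, every smooth $F$ can be written as $F_0(y^2,z)+yF_1(y^2,z)$ with $F_0,F_1$ smooth. Thus
$$F\equiv A(z)+B(z)y,\qquad A=F_0(-e,z),\quad B=F_1(-e,z).$$
Put $F^\sharp=A+iB\sqrt e$. For every $N$,
$$F^\sharp=\sum_{k<2N}\partial_y^kF(0,z)\frac{(i\sqrt e)^k}{k!}+O(e^N).$$
So $F\mapsto F^\sharp$ is a ring homomorphism modulo errors $O(e^\infty)$, and $\rho^\sharp=O(e^\infty)$.

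By (8), $G^\sharp=-4e\,(a^{11}(0)+o(1))$. Apply the homomorphism to (9), and take $F=|w_1|^2$, so that $A$ and $B$ are real. We obtain
$$|A|+|B|\le C_Ne^N\quad\text{for all }N$$
on $\{e>0\}$. Where $e(z)=0$, Lemma 7 gives $w_1(0,z)=0$, so $A=B=0$ there as well.

All derivatives of $A$ and $B$ satisfy the same bounds. Where $e(z)>0$, this follows by interpolation on the ball of radius $e(z)$ about $z$, on which $e\le Ce(z)$. Where $e(z)=0$, the bounds show that $A$ and $B$ vanish to infinite order.

Since $e\le\rho$, every derivative of $(A+By)/\rho$ is $O(\rho^\infty)$. This function therefore extends smoothly by zero, and $h$ is smooth. Moreover $\operatorname{Re}w_1=y$, so $h\ge1$ on the line $z=0$. Hence $h>0$ near $0$.

**Construction of the lift.** Put $g=\bar w_1$, so that $|g|^2=h\rho$. On $\{\rho>0\}$ consider the closed form
$$\vartheta=\omega-dg/g.$$
Its real part is $-\frac12d\log h$, which is smooth. Also $g\vartheta_1=h-\partial_yg$ is smooth. Hence $g\operatorname{Im}\vartheta_1$ extends smoothly, and so does its real part $y\operatorname{Im}\vartheta_1$.

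This extension vanishes at $y=0$. That is clear if $e(z)>0$. If $e(z)=0$, apply (7) at $(0,z)$. There $P$ is a linear form with $|\partial_yP|=1$, so $w_1(y,z)=y+O(y^2)$ along the line through that point. Then $\vartheta_1=w_1/y^2-\partial_yg/g$ is bounded on the line. It follows that $\vartheta_1$ extends smoothly.

Let $\Phi=\int_0^y\vartheta_1\,dy$. On each half-box $\pm y>0$, the closed form $\vartheta-d\Phi$ has no $dy$ component. It therefore equals a smooth form $\sigma_\pm(z)$ independent of $y$. The form $\rho^2(\vartheta-d\Phi)$ is smooth on the whole box. Comparing its fourth $y$-derivatives from the two sides gives $\sigma_+=\sigma_-$.

Thus $\vartheta=d\Theta$ with $\Theta$ smooth on the box. Normalize $2\operatorname{Re}\Theta=-\log h$ and put $\psi=ge^\Theta$. This function is smooth, with $|\psi|^2=\rho$ and $d\psi/\psi=\omega$ on $\{\rho>0\}$. By density it is a lift. This completes the proof of Theorem 5. ∎

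## 6. Proofs of Theorems 1–3

### Proof of Theorem 1

Regard $V+f(\rho)$ as a given smooth potential. By (M1)–(M2), the form
$$v^\flat-\Big(\tfrac12|v|^2+V+f(\rho)-\frac{\Delta\sqrt\rho}{2\sqrt\rho}\Big)dt$$
is closed on $\{\rho>0\}$. If $S$ is a local primitive, then $\sqrt\rho\,e^{iS}$ solves (S).

So in each chart $(\rho,\frac12d_x\rho+ij^\flat)$ is a pair. Theorem 5 gives lifts near every point. By Lemma 6 they glue to a lift on $I\times\widetilde M$, unique up to a constant phase. Each deck transformation multiplies this lift by a constant phase, which defines $\chi$. Along a loop $\gamma$ avoiding the vacuum, $\exp(i\oint_\gamma v)=\chi(\gamma)$. ∎

### Proof of Theorem 2

Let $Z$ be the closed set of flat zeros, and let $G$ be a component of $M\setminus Z$. Apply Theorem 1 on $G$. Time translates of the lift are again lifts, so the lift has the form $e^{-iEt}\phi(x)$. Thus $\Delta\phi=q\phi$, where $q=2(V+f(\rho)-E)$ is real and smooth on all of $M$.

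It remains to exclude a point $x_0\in\partial G\subset Z$. We use Almgren's frequency function, as in Garofalo–Lin [5].

Near $x_0$, Taylor's formula gives $|\phi|\le C_N\operatorname{dist}(\cdot,\partial G)^N$ for all $N$. Interior elliptic estimates on balls in $G$ give the same bounds for all derivatives of $\phi$. Sesquilinear expressions in $\phi$ and its derivatives are single-valued, and they therefore extend smoothly by zero outside $G$. So we may integrate by parts over whole balls.

Replace $M$ by $M\times\mathbb R$ and $\phi$ by $e^{Ks}\phi$, with $K$ large, so that $q\ge1$ near $x_0$. Call the new dimension $n$ again. For small geodesic balls $B_r$ about $x_0$, put
$$H=\int_{\partial B_r}|\phi|^2,\qquad D=\int_{B_r}\mathcal E=\int_{\partial B_r}\operatorname{Re}\bar\phi\,\partial_r\phi,\qquad\mathcal E=|\nabla\phi|^2+q|\phi|^2.$$
Each $B_r$ meets $G$, so $D>0$ and hence $H>0$. We have
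$$H'=\Big(\frac{n-1}r+O(1)\Big)H+2D.$$
With $X=r\partial_r$, the Rellich identity is
$$\operatorname{div}\big(\mathcal EX-2\operatorname{Re}(\overline{X\phi}\,\nabla\phi)\big)=\mathcal E\operatorname{div}X+(Xq)|\phi|^2-2\operatorname{Re}\nabla X(\nabla\phi,\nabla\bar\phi).$$
Its right side is at least $(n-2-Cr)\mathcal E$. Integrating and applying Cauchy–Schwarz gives
$$D'\ge\Big(\frac{n-2}r-C\Big)D+\frac{2D^2}H.$$
Hence $(\log(rD/H))'\ge-C$, so $rD/H$ stays bounded as $r\to0$. Then $H'/H\le C/r$, and $H\ge cr^C$. This contradicts infinite-order vanishing at $x_0$. Therefore $G=M$. ∎

### Proof of Theorem 3

*Irrotationality propagates.* Take any smooth solution of (M1) on $[0,T]$ with irrotational data. The space-time vector field $\rho\,\partial_t+j$ is smooth, and its zeros are exactly the vacuum. It is divergence-free on $\{\rho>0\}$ and on the interior of the vacuum, hence everywhere.

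Let $A$ be the set of points of $\{\rho>0\}$ whose backward orbit never reaches $t=0$. The backward time-one map sends $A$ injectively into itself and preserves volume. Since $A$ has finite volume, this map preserves $\int_At$. But it strictly decreases $t$, so $A$ has measure zero.

Thus almost every point of $\{\rho>0\}$ is joined to $t=0$ by a particle path within $\{\rho>0\}$. The form $dv^\flat$ is transported along such paths. So (M2) holds almost everywhere on $\{\rho>0\}$, and then everywhere there.

*(a)* If $\psi_0$ exists, use local existence of smooth solutions of (S).

Conversely, take a smooth solution. By compactness it has no flat zeros on some interval $[0,\varepsilon)$. Theorem 1 gives a twisted lift $\psi$ on $(0,\varepsilon)$. It solves a linear Schrödinger equation whose potential $V+f(\rho)$ is smooth up to $t=0$. By Gronwall's inequality all its Sobolev norms stay bounded, so $\psi$ extends smoothly to $t=0$. Then $\mathcal M\psi(0)=(\rho_0,j_0)$.

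*(b)* Let $[0,t_0]$ be the maximal interval on which a competing solution equals $\mathcal M\psi$. Suppose $t_0<T$. The proof of (a) gives the competitor a lift $\tilde\psi$ on $[t_0,t_0+\varepsilon)$. The proof of Lemma 6, applied at the fixed time $t_0$, shows that $\tilde\psi(t_0)$ is a constant phase times $\psi(t_0)$. Uniqueness for (S) then contradicts the maximality of $t_0$.

*(c)* Openness follows from compactness and continuous dependence on the data.

For density, note that solutions depend smoothly on the data, and the linearized flow is bijective on smooth twisted functions. By compactness of $[0,T]\times M$, there is a finite-dimensional space $F$ of initial perturbations such that
$$(a,t,x)\mapsto(\psi_a,\nabla\psi_a)(t,x)$$
has surjective $a$-derivative for all small $a\in F$. Its zero set is a manifold of dimension $\dim F+(n+1)-2(n+1)<\dim F$. The projection of this set to $F$ has measure zero. For almost every small $a$, therefore, $\psi_a$ and $\nabla\psi_a$ never vanish together, and there are no flat zeros. ∎

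## 7. Proof of Theorem 4

### (a) Creation of fractional vortices

We apply the pseudoconformal transformation to a wave scattered by two fixed solenoids.

Let $a=(1,0)$. Take the flat Hermitian line bundle on $\mathbb R^2\setminus\{\pm a\}$ with holonomy $e^{\pm2\pi i\alpha}$ about $\pm a$. It is trivial for $|y|>2$. Its Friedrichs Laplacian $H$ is a compactly supported black-box perturbation of $-\Delta$ [3, §3]. Hence $R(\kappa)=(H-\kappa^2)^{-1}$, acting from compactly supported sections to sections locally in the domain of $H$, continues meromorphically from $\operatorname{Im}\kappa>0$ across $(0,\infty)$ [13].

Let $e_m=J_m(\kappa|y|)e^{im\theta}$, and let $\zeta\in C_c^\infty$ equal $1$ on $|y|\le3$. Then
$$u_m=(1-\zeta)e_m+R(\kappa)(\Delta+\kappa^2)\big((1-\zeta)e_m\big)$$
solves $(\Delta+\kappa^2)u_m=0$. It has finite local energy. So in polar coordinates about $\pm a$,
$$u_m=\sum_{l\in\mathbb Z}b^\pm_{lm}(\kappa)\,J_{|l\pm\alpha|}(\kappa r)\,e^{i(l\pm\alpha)\theta}.$$

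Put $K=k+2$. Requiring the terms with $|l\pm\alpha|<K$ to vanish imposes finitely many linear conditions. Use more values of $m$ than there are conditions. On a small complex disc about a suitable $\kappa_0>0$, Cramer's rule gives a nowhere zero holomorphic vector $(c_m(\kappa))$ such that $u_\kappa=\sum c_mu_m$ satisfies them. Put $e_\kappa=\sum c_me_m$.

For $r\le r_0$ and $|\kappa|r_0\le1$ we have $|J_\nu(\kappa r)/J_\nu(\kappa r_0)|\le2(r/r_0)^\nu$. Hence $|u_\kappa|\le Cr^K$ near $\pm a$. Cauchy estimates and elliptic estimates then give
$$|\partial_\kappa^N\partial_y^\beta u_\kappa|\le Cr^{K-|\beta|}. \tag{10}$$

Outside a large disc, $u_\kappa-e_\kappa$ is the free outgoing resolvent applied to a smooth compactly supported function. This follows by cutting off $R(\kappa)$ for $\operatorname{Im}\kappa>0$ and continuing analytically. Thus $u_\kappa-e_\kappa$ equals $e^{i\kappa|y|}$ times a function with all $(\kappa,y)$-derivatives bounded. Since $e_\kappa$ is not outgoing, $u_\kappa\not\equiv0$.

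Take a bump function $\varphi$ supported near $\kappa_0$, and set
$$U(\tau,y)=\int\varphi(\kappa)e^{-i\kappa^2\tau/2}u_\kappa(y)\,d\kappa,\qquad\psi(t,x)=\frac{e^{i|x|^2/2t}}t\,U\Big(-\frac1t,\frac xt\Big)\quad(t>0).$$
Define $U^0$ and $\psi^0$ in the same way from $e_\kappa$. Both $\psi$ and $\psi^0$ solve the free Schrödinger equation, the former off $x=\pm ta$. The function $\psi^0$ is Schwartz in $x$, so it extends to a Schwartz solution for all $t\in\mathbb R$.

Integrate by parts in $\kappa$, with $\tau<0$. For bounded $y$, both $U$ and $U^0$ are $O(|\tau|^{-\infty})$ as $\tau\to-\infty$, together with their derivatives up to order $K$. For large $y$, the phase $\kappa|y|-\kappa^2\tau/2$ has $\kappa$-derivative $|y|+\kappa|\tau|$. So $U-U^0=O((|y|+|\tau|)^{-\infty})$ there, with all derivatives.

By (10), $\mathcal M\psi$ extends to a $C^k$ pair for $t>0$. It has finite mass and energy, and $\mathcal M\psi-\mathcal M\psi^0=O(t^\infty)$ in $C^k$. Gluing $\mathcal M\psi^0$ for $t\le0$ to $\mathcal M\psi$ for $t>0$ gives a $C^k$ solution.

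Finally, $u_\kappa$ is real-analytic, so it does not vanish identically near $a$. The numbers $|l+\alpha|$ are distinct. Let $\nu=|l+\alpha|$ be the least one whose coefficient in $u_\kappa$ is not identically zero. Near $a$,
$$U=C(\tau)\,r^\nu e^{i(l+\alpha)\theta}+o(r^\nu).$$
Here $C$ is the Fourier transform of a nonzero compactly supported function of $\kappa^2/2$, so its zeros are discrete. Whenever $C(-1/t)\ne0$, the point $ta$ is an isolated zero with circulation $2\pi(l+\alpha)$. ∎

### (b) A flat fractional vortex

We switch between modes, as in the classical counterexamples to unique continuation of Pliś, Cohen and Alinhac–Baouendi. An extra correction keeps the potential real.

For large integers $k$ put
$$\nu_k=k^4+\alpha,\qquad\kappa_k^2=0.9\,k^{10},\qquad\psi_k=c_kJ_{\nu_k}(\kappa_kr)\,e^{i(\nu_k\theta-\kappa_k^2t/2)}.$$
These are free solutions with the same holonomy. Let $A_k=\{\frac1{k+1}\le r\le\frac1k\}$. Choose the $c_k>0$ so that $|\psi_k|=|\psi_{k+1}|$ on the middle circle of $A_k$. Call a quantity *negligible* if it is $O(k^{-\infty})$ with all derivatives.

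Debye's asymptotics give $xJ_\nu'(x)/J_\nu(x)=\sqrt{\nu^2-x^2}+O(1)$, uniformly for $x/\nu$ in compact subsets of $(0,1)$. So on $A_k$, for $l=k,k+1$,
$$r\partial_r\log|\psi_l|=\mu_l+O(1),\qquad\mu_l^2=\nu_l^2-\kappa_l^2r^2\sim0.1\,k^8,\qquad\mu_k^2-\mu_{k+1}^2\sim k^7.$$
By Bessel's equation, the higher derivatives of $\log\psi_l$ grow at most polynomially in $k$.

It follows that $\partial_r\log|\psi_k/\psi_{k+1}|\ge ck^4$ on $A_k$, which has width about $k^{-2}$. Hence $g=\psi_{k+1}/\psi_k$ is negligible on the outer third of $A_k$, and $1/g$ is negligible on the inner third.

On the middle third put $\psi=\psi_k+\psi_{k+1}$ and $V=0$. On the outer third write
$$\psi_k\,(1+\zeta(r)g)=\sqrt{\tilde\rho}\,e^{iS}.$$
Here $\zeta$ is a rescaled cutoff that falls from $1$ to $0$ and is constant on the first and last quarters of this region.

Let $\eta=\arg g$. For the velocity $\nabla S$, the rates $\dot r$ and $\dot\eta$ along particle paths depend only on $(r,\eta)$. The rate $\dot r=\partial_rS$ is negligible and odd in $\eta$. The rate
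$$\dot\eta=(\nu_{k+1}-\nu_k)\frac{\partial_\theta S}{r^2}-\frac{\kappa_{k+1}^2-\kappa_k^2}2\sim-\tfrac12k^9$$
is even in $\eta$, and $\partial_\eta\dot\eta$ is negligible.

Solve the continuity equation
$$\partial_r(r\rho\,\dot r)+\partial_\eta(r\rho\,\dot\eta)=0,\qquad\rho|_{\eta=0}=\tilde\rho,$$
by characteristics. The equation is invariant under reflection about $\eta=0$ and about $\eta=\pi$. By uniqueness so is $\rho$, which is therefore $2\pi$-periodic in $\eta$.

Near both ends of the region $\rho=\tilde\rho$, because $\tilde\rho$ already solves the equation there and characteristics move negligibly in $r$. Along characteristics,
$$\frac d{d\eta}\log\frac{\rho}{|\psi_k|^2}=-\frac{\partial_r\dot r+\partial_\eta\dot\eta+\dot r\,\partial_r\log(r|\psi_k|^2)}{\dot\eta},$$
which is negligible. So $\psi:=\sqrt\rho\,e^{iS}$ equals $\psi_ke^u$ with $u$ negligible. The potential
$$V=(i\partial_t\psi+\tfrac12\Delta\psi)/\psi$$
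is then negligible, and it is real by the continuity equation.

Treat the inner third in the same way, with the two modes exchanged. The pieces fit together, since $\psi=\psi_k$ near $r=1/k$.

The dominant amplitude decreases by a factor of at least $e^{ck^3}$ across each $A_k$, going inward. So $\psi$ is negligible as well. Hence $V$ and $\mathcal M\psi$ extend smoothly to $r=0$, where they vanish to infinite order. The circulation along $r=1/k$ is $2\pi(k^4+\alpha)$. ∎
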